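\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{notate}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{const}[thm]{Construction}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Catoo}{\mathrm{Cat}_\infty}
\newcommand{\Exact}{\mathrm{Exact}_\infty}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\id}{\mathrm{id}}
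\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ilim}{\mathrm{lim}^{\mathrm{inn}}}
\newcommand{\icolim}{\mathrm{colim}^{\mathrm{inn}}}
\newcommand{\To}{\Rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Funl}{\Fun^{\mathrm{lim}}}
\newcommand{\Fune}{\Fun^{\mathrm{ex}}}

\title{Cofibrations and lax stability of $(\infty,2)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N65, 18N60, 19D10, 55P42}

\begin{document}

\begin{abstract}
We determine the $\infty$-bicategories in which finite lax limits commute with finite lax colimits. The universal example is to $\infty$-categories what spectra are to spaces. We show that its objects are the pairs formed by an $\infty$-category with cofibrations, in the sense of Waldhausen, and a functor from it to spectra. Every other example embeds in an $\infty$-bicategory of diagrams of such pairs. In particular, the commutation property forces Waldhausen's axioms, but it does not force lax limits and lax colimits to agree. We also obtain universal properties for the $\infty$-bicategory of $\infty$-categories with cofibrations and for that of exact $\infty$-categories.
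\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An $\infty$-category with finite limits and finite colimits is stable precisely when the two commute. This condition mentions no additional structure, and yet it produces some: every left exact functor from a stable $\infty$-category to spaces lifts uniquely to spectra~\cite[Corollary 1.4.2.23]{HA}. Spectra can thus be recovered from spaces by asking only for the interchange of limits and colimits.

The theory of $2$-(co)limits of Gagna, Harpaz and Lanari~\cite{GHL} allows one to ask what the same condition produces in an $\infty$-bicategory. If it is imposed on all finite $2$-(co)limits then nothing new appears, because every $2$-morphism becomes invertible (Remark~\ref{r:collapse}). The interesting case is that of fully lax limits and colimits. These come in two variances, called \emph{inner} and \emph{outer} in~\cite{GHL}. We call such a (co)limit \emph{finite} if it is indexed by a finite poset. An $\infty$-bicategory is \emph{inner stable} if it has finite inner limits and finite inner colimits and these commute. Outer stability is obtained by reversing the $2$-morphisms.

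Two families of examples are familiar. One consists of the stable $\infty$-categories. The other consists of the lax semiadditive $\infty$-bicategories of Christ, Dyckerhoff and Walde~\cite{CDW}, such as that of presentable $\infty$-categories. There the mapping $\infty$-categories are assumed to have colimits, and as a consequence lax limits and lax colimits agree. By analogy with semiadditive categories, one might expect every example to be assembled from these two kinds. This is false, and the correct answer involves a notion from algebraic $K$-theory.

Let $\W$ be the $\infty$-bicategory of $\infty$-categories with cofibrations and exact functors. These are defined by the axioms of Waldhausen~\cite{Wal,Bar16}, except that the initial object need not be terminal. Let $\V$ be the $\infty$-bicategory of pairs $(A,M)$, where $A\in\W$ and $M\colon A\to\Sp$ is an arbitrary functor to spectra. A morphism $(A,M)\to(B,N)$ consists of an exact functor $f$ and a transformation $M\To Nf$. We write
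\[\Omega^\infty\colon\V\to\Catoo\]
for the functor sending $(A,M)$ to the total $\infty$-category of the left fibration over $A$ classified by $\Omega^\infty M$. Let $\Funl$ denote the functors which preserve finite inner limits, and $\Fune$ those which preserve both finite inner limits and finite inner colimits. Our main result says that $\V$ is the stabilization of $\Catoo$.

\begin{thm}[See Corollary~\ref{c:V-stable} and Theorem~\ref{t:main}]\label{t:intro-1}
The $\infty$-bicategory $\V$ is inner stable. For every inner stable $\infty$-bicategory $\C$, composition with $\Omega^\infty$ is an equivalence of $\infty$-bicategories
\[\Fune(\C,\V)\xrightarrow{\ \simeq\ }\Funl(\C,\Catoo).\]
\end{thm}

This property determines $\V$ up to equivalence. It also identifies all the examples.

\begin{thm}[See Corollary~\ref{c:embedding}]\label{t:intro-2}
A small $\infty$-bicategory is inner stable if and only if, for some small $\B$, it is equivalent to a full sub-bicategory of $\Fun(\B,\V)$ closed under finite inner limits and colimits.
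\end{thm}

The pairs with $A=\ast$ form a copy of $\Sp$, and the pairs with $M=0$ form a copy of $\W$. The latter part has a universal property of its own. We call an $\infty$-bicategory with a zero object \emph{positive} if its zero $1$-morphisms are initial in the mapping $\infty$-categories.

\begin{thm}[See Corollary~\ref{c:W-stable} and Theorem~\ref{t:positive}]\label{t:intro-3}
The $\infty$-bicategory $\W$ is positive and inner stable. For every positive inner stable $\infty$-bicategory $\C$, forgetting the cofibrations is an equivalence
\[\Fune(\C,\W)\xrightarrow{\ \simeq\ }\Funl(\C,\Catoo).\]
\end{thm}

In particular, the mapping $\infty$-categories of such a $\C$ carry cofibrations. To describe them, consider the canonical map $X_{[1]}\to X^{[1]}$ from the inner colimit of $\id_X$ to its inner limit. We prove that this map is always representably fully faithful. A $2$-morphism between maps $T\to X$ is a cofibration when the corresponding map $T\to X^{[1]}$ factors through $X_{[1]}$. In the setting of~\cite{CDW} every $2$-morphism is a cofibration.

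When both variances are imposed, in the presence of additivity, one finds the axioms of Quillen for exact categories, in the form given by Barwick~\cite{Bar15}.

\begin{thm}[See Theorem~\ref{t:exact}]\label{t:intro-4}
The $\infty$-bicategory $\Exact$ of exact $\infty$-categories is inner and outer stable, and its mapping $\infty$-categories are additive. If $\C$ has the same properties, then every functor $\C\to\Catoo$ preserving finite inner and outer limits lifts uniquely to a functor $\C\to\Exact$ preserving finite inner and outer limits and colimits.
\end{thm}

We do not treat two-sided stability without additivity, nor infinite indexing shapes.

The sections are arranged as follows. We fix notation and prove some lemmas on adjunctions in \S\ref{s:prelim}. In \S\ref{s:W} we recognize inner colimits in $\W$ by means of cell attachments, and deduce that $\W$ is inner stable. In \S\ref{s:cof} we go in the opposite direction and derive Waldhausen's axioms from commutation. In \S\ref{s:structure} we show that an inner stable $\infty$-bicategory retracts onto its positive part, and that the fibres of the retraction are stable once idempotents split. These results are combined in \S\ref{s:stab}.

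\subsection*{Relation to other work}
The closest earlier work is~\cite{CDW}, where lax limits in a locally cocomplete $\infty$-bicategory are shown to be lax colimits, and to be absolute. There the structure on mapping $\infty$-categories is a hypothesis, whereas here it is the conclusion. The view of stability as a commutation property is developed for derivators by Rahn and Shulman~\cite{RS}. Barton~\cite{Barton} identified projective and injective structures on diagram categories with tensors and cotensors in the $2$-category of combinatorial premodel categories. Our \S\ref{s:W} is a finitary relative of this observation, and rests on the classical Reedy argument. Pairs formed by an $\infty$-category and a functor to spectra, together with their tensors and cotensors, appear in hermitian $K$-theory~\cite[\S6]{CDH}. To our knowledge the converse results, which extract these structures from commutation, are new. A different notion of stability, obtained by inverting the suspension for the Gray tensor product, leads to categorical spectra; see Masuda~\cite{Mas} and Heine~\cite{Hei}.

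\numberwithin{thm}{subsection}

\section{Preliminaries}\label{s:prelim}

As in~\cite{GHL}, an $\infty$-bicategory is an $(\infty,2)$-category. No particular model is needed. Functors and natural transformations are always strong. We write $\Hom$ for mapping $\infty$-categories and $\Map$ for mapping spaces, and we enlarge the universe when necessary. We use the Yoneda lemma and the formal properties of weighted limits~\cite{Hin,AHM}: they are preserved and jointly detected by representable functors, they commute with each other, and they are computed pointwise in functor $\infty$-bicategories.

\subsection{Inner limits and colimits}

Let $J$ be a poset. The transition maps of a $J$-indexed diagram will be written $f_{jk}$. The inner limit of a diagram $J\to\Catoo$ is the $\infty$-category of all sections of the associated cocartesian fibration; see \cite[Proposition 7.1]{GHN} and \cite[Theorem 3]{GHL}. Its objects are coherent families of objects $x_j$ and morphisms $f_{jk}x_j\to x_k$. We need three elementary properties.
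\begin{itemize}
\item Equivalences of sections are detected componentwise.
\item An inner limit of fully faithful functors is fully faithful, and membership in its image is checked componentwise.
\item A componentwise colimit which is preserved by the transition functors is a colimit of sections.
\end{itemize}

For a diagram $X\colon J\to\C$ in an $\infty$-bicategory, the inner limit and colimit are characterized by natural equivalences~\cite[\S5.1]{GHL}
\begin{align*}
\Hom(T,\ilim_J X)&\simeq\ilim_J\Hom(T,X_j),\\
\Hom(\icolim_J X,T)&\simeq\ilim_{J^\op}\Hom(X_j,T).
\end{align*}
An object of the last $\infty$-category will be called a \emph{cone} on $X$ with vertex $T$. It has \emph{legs} $u_j\colon X_j\to T$ and structure $2$-morphisms $u_kf_{jk}\To u_j$.

\begin{define}
An $\infty$-bicategory $\C$ is \emph{inner stable} if it has finite inner limits and colimits and, for all finite posets $I,J$ and all $X\colon I\times J\to\C$, the comparison map
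\[\icolim_J\,\ilim_I X\to\ilim_I\,\icolim_J X\]
is an equivalence. It is \emph{outer stable} if $\C^\co$ is inner stable. A functor is \emph{inner exact} if it preserves finite inner limits and colimits.
\end{define}

If $\C$ is inner stable then so are $\C^\op$, the $\infty$-bicategories $\Fun(\B,\C)$, and the full sub-bicategories of $\C$ closed under finite inner limits and colimits. The case $I=J=\emptyset$ shows that $\C$ has a zero object.

\begin{rem}\label{r:collapse}
Suppose that finite conical limits and colimits exist in $\C$ and commute. Then the underlying $\infty$-category is stable, so that $\Hom(T,X)$ is a commutative group object in $\Catoo$. For a morphism $\theta$ in it, $\theta+(-\theta)$ is invertible. Factoring this sum in the two possible ways shows that $\theta$ has a left and a right inverse. Thus all $2$-morphisms of $\C$ are invertible.
\end{rem}

\begin{notate}
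For $f\colon A\to B$ let $L(f)$ and $K(f)$ be the inner limit and the inner colimit of $f$. In the presence of a zero object, let $F(f)$ be the inner limit of $A\to B\leftarrow0$ and $G(f)$ the inner colimit of $0\leftarrow A\to B$. Thus
\begin{align*}
\Hom(T,L(f))&=\{(a,b,\ fa\To b)\}, & \Hom(K(f),T)&=\{(g_0,g_1,\ g_1f\To g_0)\},\\
\Hom(T,F(f))&=\{(a,b,\ fa\To b\Leftarrow0)\}, & \Hom(G(f),T)&=\{(g_0,g_1,\ g_1f\To g_0\Leftarrow0)\}.
\end{align*}
The projections to $A$ and $B$ are denoted $\pr_0,\pr_1$, and the legs from $A$ and $B$ are denoted $u_0,u_1$. We put $\Omega X=F(0\to X)$ and $\Sigma X=G(X\to0)$.
\end{notate}

Consider a commutative square in an inner stable $\infty$-bicategory, with top row $f$, bottom row $f'$, left column $g$ and right column $h$. We obtain natural equivalences
\begin{align}
K\bigl(L(f)\to L(f')\bigr)&\xrightarrow{\ \simeq\ }L\bigl(K(g)\to K(h)\bigr),\label{e:KL}\\
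G\bigl(F(f)\to F(f')\bigr)&\xrightarrow{\ \simeq\ }F\bigl(G(g)\to G(h)\bigr).\label{e:GF}
\end{align}
For the second one, extend the square by zero objects to the product of a cospan and a span.

\subsection{Adjunctions and left fibrations}

A $1$-morphism $g$ has a left adjoint if and only if the functors $g_*$ have left adjoints which commute with precomposition. Equivalently, the functors $g^*$ have right adjoints which commute with postcomposition. The same holds with left and right exchanged. We call a right adjoint with invertible counit a \emph{reflective inclusion}.

\begin{example}\label{ex:adjoints}
The following adjunctions are read off from the universal properties.
\begin{enumerate}
\item The map $e_f=(\id,f,\id)\colon A\to L(f)$ is left adjoint to $\pr_0$, with identity unit. The leg $u_1\colon B\to K(f)$ has the right adjoint $(f,\id,\id)$.
\item The map $e=e_{\id}\colon X\to L(\id_X)$ is a reflective inclusion, with left adjoint $\pr_1$. The leg $u_0\colon X\to K(\id_X)$ is also a reflective inclusion.
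\item If $f$ has a left adjoint $v$ then $u_0\colon A\to K(f)$ is a reflective inclusion. Indeed, $u_0^*$ has the fully faithful right adjoint $g\mapsto(g,gv,\ gvf\To g)$, because $f^*\dashv v^*$.
\end{enumerate}
\end{example}

\begin{lemma}\label{l:reflect}
Let $\psi\colon A'\to A$ be a reflective inclusion and let $f\colon A\to B$. Then the induced map $K(f\psi)\to K(f)$ is a reflective inclusion. A map $g\colon K(f)\to T$ inverts its unit if and only if $gu_0$ inverts the unit of $\psi$. The same holds for $G$ in place of $K$.
\end{lemma}

\begin{proof}
Let $\varphi\dashv\psi$, so that $\psi^*$ has the fully faithful right adjoint $\varphi^*$. Send an object $(h_0,h_1,\ h_1f\psi\To h_0)$ to $(h_0\varphi,h_1,\ h_1f\To h_0\varphi)$. The space of maps from $(g_0,g_1,\ g_1f\To g_0)$ to the latter object is
\begin{multline*}
\Map(g_0,h_0\varphi)\times_{\Map(g_1f,h_0\varphi)}\Map(g_1,h_1)\\
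\simeq\Map(g_0\psi,h_0)\times_{\Map(g_1f\psi,h_0)}\Map(g_1,h_1).
\end{multline*}
So $\Hom(K(f),T)\to\Hom(K(f\psi),T)$ has a fully faithful right adjoint. Its image consists of the objects whose first component lies in the image of $\varphi^*$, and this condition is preserved by postcomposition. For $G$, transpose the additional $2$-morphism $0\To h_0$ in the same way.
\end{proof}

A functor $p\colon E\to A$ is a left fibration if and only if $L(\id_E)\to L(p)$ is an equivalence. We take this as the definition of a \emph{left fibration} in any $\infty$-bicategory with finite inner limits. Functors which preserve finite inner limits then preserve left fibrations.

\begin{lemma}\label{l:leftfib}
Let $p'\colon E'\to A'$ and $p\colon E\to A$ be left fibrations of $\infty$-categories. Let $(\tilde R,R)\colon p'\to p$ be a commutative square in which $R\colon A'\to A$ has a left adjoint $S$. Then the square is cartesian if and only if it has a left adjoint as a $1$-morphism of $\Fun([1],\Catoo)$. In this case the unit at $x\in E$ is the lift with source $x$ of the unit at $px$.
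\end{lemma}

\begin{proof}
Suppose that the square is cartesian. Given $x$ over $a$, lift the unit $a\to RSa$ to $x\to x_1$. For $(a',y)\in E'$ we have
\begin{align*}
\Map((Sa,x_1),(a',y))&\simeq\Map(Sa,a')\times_{\Map(RSa,Ra')}\Map(x_1,y)\\
&\simeq\Map(Sa,a')\times_{\Map(a,Ra')}\Map(x,y)\simeq\Map(x,y).
\end{align*}
This gives a left adjoint over $S$ with the stated unit.

Conversely, let $(\tilde S,S)$ be a left adjoint. Let $x'\in E'_{a'}$ and $x\in E_{Ra'}$. The equivalence $\Map(\tilde Sx,x')\simeq\Map(x,\tilde Rx')$ lies over $\Map(SRa',a')\simeq\Map(Ra',Ra')$. Taking fibres over the counit and the identity shows that $\tilde R\colon E'_{a'}\to E_{Ra'}$ has a left adjoint. As these fibres are $\infty$-groupoids, it is an equivalence.
\end{proof}

\subsection{Positive objects}\label{s:positive}

Let $\C$ be an $\infty$-bicategory with a zero object.

\begin{lemma}
For $X\in\C$ the following conditions are equivalent:
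\begin{enumerate}
\item there is a $2$-morphism $0\To\id_X$;
\item the zero map is initial in $\Hom(T,X)$ for all $T$;
\item the zero map is initial in $\Hom(X,T)$ for all $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of (2) and (3) implies (1). Given (1), whiskering yields a transformation from the constant functor at $0$ to the identity of $\Hom(T,X)$. Its component at $0$ is invertible because $\Hom(0,X)\simeq\ast$. Hence $0$ is initial. The proof of (3) is dual.
\end{proof}

We call such objects \emph{positive}, and write $\C^+\subseteq\C$ for the full sub-bicategory which they span. When the relevant (co)limits exist we put
\[X^+=L(0\to X)\xrightarrow{\ i\ }X\xrightarrow{\ \eta\ }K(X\to0)=QX.\]
Then $\Hom(T,X^+)=\Hom(T,X)_{0/}$ and $\Hom(QX,T)=\Hom(X,T)_{0/}$. It follows that $X^+$ and $QX$ are positive, and that $(-)^+$ and $Q$ are right and left adjoint to the inclusion of $\C^+$. An object is positive if and only if $i$ is an equivalence, so positivity of a diagram is checked pointwise. Note also that $F(f)=L(f)$ if the target of $f$ is positive, and that $G(f)=K(f)$ if its source is.

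\section{$\infty$-Categories with cofibrations}\label{s:W}

An \emph{$\infty$-category with cofibrations} is a small $\infty$-category $A$ with an initial object $\emptyset$ and a class of morphisms, called cofibrations, subject to the following axioms. The class contains the equivalences and the maps $\emptyset\to a$, and it is closed under homotopy and composition. Cobase changes of cofibrations exist and are cofibrations. A functor is \emph{exact} if it preserves $\emptyset$, cofibrations, and pushouts along cofibrations.

These objects form an $\infty$-bicategory $\W$, whose mapping $\infty$-categories are the full subcategories $\Ex(A,B)\subseteq\Fun(A,B)$ of exact functors. It has the zero object $\ast$ and it is positive. The goal of this section is to prove that it is inner stable.

\subsection{Standard cones and cells}

\begin{define}
A cone $(u_j\colon X_j\to Z)$ on a diagram indexed by a finite poset $J$, in a positive $\infty$-bicategory, is \emph{standard} if:
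\begin{enumerate}
\item each $u_k$ has a right adjoint $\rho_k$ with invertible unit;
\item for $j\le k$, the map $\rho_k$ inverts $u_kf_{jk}\To u_j$, so that $\rho_ku_j\simeq f_{jk}$;
\item for $j\not\le k$, we have $\rho_ku_j\simeq0$.
\end{enumerate}
\end{define}

Standard cones are preserved by every functor between positive $\infty$-bicategories which preserves the zero object.

\begin{lemma}\label{l:standard}
In a positive $\infty$-bicategory, every finite inner colimit cone $(u_j\colon X_j\to Z)$ is standard. If $c\colon Z\to Z'$ is such that the cone $(cu_j)$ is also standard, with right adjoints $\rho'_k$, then the mates $\rho_k\To\rho'_kc$ are invertible.
\end{lemma}

\begin{proof}
The functor $u_k^*$ is evaluation at $k$ on $\ilim_{J^\op}\Hom(X_j,T)$. It has a left adjoint given by relative left Kan extension~\cite[\S4.3.2]{HTT}. This sends $g$ to the section with value $gf_{jk}$ for $j\le k$ and value $0$ otherwise. It commutes with postcomposition, which gives the first claim.

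It suffices to check the second claim after composing with each $u_j$. For $j=k$ it follows from (1). For $j\le k$ it then follows from (2). Otherwise both sides are initial by (3).
\end{proof}

When $Z$ and $Z'$ are $\infty$-categories, the last assertion says that $c$ induces equivalences
\begin{equation}\label{e:mate}
\Map(u_ka,z)\xrightarrow{\ \simeq\ }\Map(cu_ka,cz).
\end{equation}

Now fix a standard cone $(u_j\colon A_j\to B)$ in $\W$. A \emph{$j$-cell} is a cobase change of the image under $u_j$ of a cofibration. A morphism of $B$ is \emph{cellular} if it is an equivalence or a finite composite of cells. Enumerate $J$ as $j_1,\dots,j_n$, compatibly with its order.

\begin{lemma}\label{l:cells}
A morphism $x\to y$ is cellular if and only if the following recursion can be carried out and ends with an equivalence $x_n\to y$. Put $x_0=x$. Given $x_{m-1}\to y$, let $j=j_m$, require that $\rho_jx_{m-1}\to\rho_jy$ be a cofibration, and put
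\[x_m=x_{m-1}\amalg_{u_j\rho_jx_{m-1}}u_j\rho_jy.\]
\end{lemma}

\begin{proof}
Sufficiency is clear. Since $\rho_j$ is exact and $\rho_ju_j\simeq\id$, a map $x\to x'$ is a $j$-cell if and only if $\rho_jx\to\rho_jx'$ is a cofibration and the counits exhibit $x'$ as $x\amalg_{u_j\rho_jx}u_j\rho_jx'$. In particular, $j$-cells are closed under composition.

If $j\not\le k$ then $\rho_k$ inverts every $j$-cell $x\to x'$, so every map $u_ka\to x'$ factors through $x$. A $j$-cell followed by a $k$-cell is therefore also a $k$-cell followed by a $j$-cell. It follows that a cellular map can be written as $x=x_0\to\dots\to x_n=y$, where $x_{m-1}\to x_m$ is a $j_m$-cell. The functor $\rho_{j_m}$ inverts $x_m\to y$. Hence this factorization is the one produced by the recursion.
\end{proof}

\begin{cor}\label{c:local}
Consider a standard cone with vertex $Z$ in a positive $\infty$-bicategory $\C$. Let $\Theta\to\Theta_\alpha$ be a family of natural transformations between functors $\C\to\W$ which preserve the zero object. Suppose that for each $X$ the functors $\Theta(X)\to\Theta_\alpha(X)$ jointly detect cofibrations and equivalences. Then a morphism of $\Theta(Z)$ is cellular as soon as its image in each $\Theta_\alpha(Z)$ is.
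\end{cor}

\begin{proof}
The transformations are exact and commute with the adjunctions $u_j\dashv\rho_j$. So they commute with each step of the recursion, and they detect its requirements.
\end{proof}

\subsection{Inner (co)limits of $\infty$-categories with cofibrations}

The $\infty$-bicategory $\W$ has finite inner limits. They are the $\infty$-categories of sections, with componentwise cofibrations. To construct inner colimits we use those of the positive $\infty$-bicategory $\PrL$ of presentable $\infty$-categories. There the inner colimit of a diagram is its $\infty$-category of sections, and the legs are left adjoint to the evaluation functors~\cite{CDW}.

\begin{prop}\label{p:W-colim}
The $\infty$-bicategory $\W$ has finite inner colimits. A standard cone in $\W$ is an inner colimit cone if and only if every cofibration of its vertex is cellular.
\end{prop}

\begin{proof}
For $A\in\W$ let $\hat A$ be the $\infty$-category of presheaves which send $\emptyset$ to a point and pushouts along cofibrations to pullbacks. By~\cite[Proposition 5.3.6.2]{HTT} the functor $A\to\hat A$ is fully faithful, and it is the universal functor to a presentable $\infty$-category which preserves these colimits. This defines a functor $\W\to\PrL$ which preserves the zero object.

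Given $A\colon J\to\W$, let $(u_j\colon\hat A_j\to\E)$ be the inner colimit in $\PrL$. The evaluation functors $\rho_k$ are jointly conservative, so the objects $u_ja$ with $a\in A_j$ generate $\E$ under colimits. Let $Z\subseteq\E$ be the full subcategory of objects obtained from $\emptyset$ by finitely many cobase changes of maps $u_j(a\to b)$, where $a\to b$ is a cofibration of $A_j$. Take finite composites of such cobase changes as cofibrations. Then $Z\in\W$. By Lemma~\ref{l:standard} and induction on cells, $\rho_k$ restricts to an exact functor $Z\to A_k$. We obtain a standard cone $(u_j\colon A_j\to Z)$ in $\W$ whose cofibrations are all cellular.

Its image in $\PrL$ is a standard cone with vertex $\hat Z$. The induced functor $\E\to\hat Z$ is fully faithful by~\eqref{e:mate}. It is essentially surjective, since the objects $u_ja$ also generate $\hat Z$. For $B\in\W$ we conclude that
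\[\Ex(Z,\hat B)\simeq\ilim_{J^\op}\Ex(A_j,\hat B),\]
where all maps of $\hat B$ count as cofibrations. By induction on cells, an object on the left is an exact functor to $B$ if and only if all its restrictions are. Thus $Z$ is the inner colimit.

Finally, consider a standard cone with vertex $B$ whose cofibrations are all cellular, and let $c\colon Z\to B$ be the induced functor. It is fully faithful by~\eqref{e:mate} and induction on cells. Hence every cellular map of $B$ whose source lies in the image of $c$ is the image of a cofibration of $Z$. So $c$ is essentially surjective and detects cofibrations, and it is an equivalence in $\W$.
\end{proof}

\begin{example}\label{ex:S}
For the constant diagram $[n]\to\W$ with value $A$ we have $\E=\Fun([n],\hat A)$. By Lemma~\ref{l:cells} the inner colimit consists of the sequences of cofibrations $a_0\to\dots\to a_n$ in $A$. For pointed $A$ this is the term $S_{n+1}A$ of Waldhausen's $S$-construction. The inner limit consists of all sequences in $A$, so the two differ in general.
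\end{example}

\begin{cor}\label{c:W-stable}
The $\infty$-bicategory $\W$ is inner stable.
\end{cor}

\begin{proof}
Take a finite inner colimit cone in the positive $\infty$-bicategory $\Fun(I,\W)$. It is standard, and hence so is its image under $\ilim_I$. A cofibration in the vertex of this image is cellular after evaluation at each element of $I$. It is then cellular by Corollary~\ref{c:local}, applied to the projections from $\ilim_I$ to the evaluation functors. Now use Proposition~\ref{p:W-colim}.
\end{proof}

\section{Cofibrations from commutation}\label{s:cof}

In this section $\C$ is a positive inner stable $\infty$-bicategory. In \S\ref{s:universal} we construct cofibrations on the values of any $\Phi\in\Funl(\C,\Catoo)$. The main point is that~\eqref{e:KL} describes the maps out of a certain limit, and one such map is a pushout operation. In \S\ref{s:lift} we deduce Theorem~\ref{t:intro-3}.

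\subsection{The universal cofibration}\label{s:universal}

Put $X_{[1]}=K(\id_X)$ and $X^{[1]}=L(\id_X)$, and let $s,t\colon X^{[1]}\to X$ be the projections. Then $\Hom(X_{[1]},T)$ is the $\infty$-category of arrows $g_1\To g_0$ in $\Hom(X,T)$. The arrows $(0\To\id)$ and $(\id\To\id)$, and the evident map between them, define
\[\rho_0,\rho_1\colon X_{[1]}\to X\qquad\text{and}\qquad\nu_X\colon\rho_0\To\rho_1.\]
The usual adjunctions between an $\infty$-category with an initial object and its arrow $\infty$-category give
\[u_1\dashv\rho_1\dashv u_0\dashv\rho_0.\]
Moreover, $\nu u_0$ is the identity of $\id_X$ and $\nu u_1$ is $0\To\id_X$. These constructions are preserved by inner exact functors. Carrying them out in $\Fun(\C,\C)$ shows that they are natural in $X$.

For $\Phi\in\Funl(\C,\Catoo)$, the $2$-morphism $\nu$ defines a functor
\[N\colon\Phi(X_{[1]})\to\Phi(X)^{[1]},\qquad z\mapsto(\rho_0z\to\rho_1z).\]
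Here and below we omit $\Phi$ from the notation for morphisms. The arrows in the essential image of $N$ will be called the \emph{canonical cofibrations} of $\Phi(X)$. By the Yoneda lemma, each of them is the image of $\nu_X$ under a natural transformation $\Hom(X_{[1]},-)\to\Phi$.

\begin{prop}\label{p:cof}
The functor $N$ is fully faithful, and the canonical cofibrations make $\Phi(X)$ an $\infty$-category with cofibrations. The functors $\Phi(g)$, and the components of all morphisms of $\Funl(\C,\Catoo)$, are exact.
\end{prop}

We first establish a lemma. In the language of Street~\cite{Str}, it says that $\rho_0$ is an opfibration in $\C$. Apply~\eqref{e:KL} to the square
\begin{equation}\label{e:square}
\begin{tikzcd}
X\ar[r,"\id"]\ar[d,"\id"']&X\ar[d]\\
X\ar[r]&0.
\end{tikzcd}
\end{equation}
Since $L(X\to0)=X$ and $K(X\to0)\simeq X$, we obtain an equivalence $c\colon K(s)\to L(\rho_0)$.

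\begin{lemma}\label{l:pushout}
Under $c$, the map $\delta=e_{\rho_0}\colon X_{[1]}\to L(\rho_0)$ corresponds to the map $\delta'\colon K(\id_X)\to K(s)$ induced by $e\colon X\to X^{[1]}$. It is a reflective inclusion, and $\pr_1\colon L(\rho_0)\to X$ inverts its unit.
\end{lemma}

\begin{proof}
By construction, $\pr_0c$ is the map $K(s)\to K(\id_X)$ induced by $s$. The tautological $2$-morphism $\rho_0\pr_0c\To\pr_1c$ restricts to $s\To t$ on the leg $u_0$, and to the identity of $0$ on the leg $u_1$. After composition with $\delta'$ the first becomes the identity and the second becomes invertible. Hence $c\delta'\simeq\delta$. The remaining claims follow from Lemma~\ref{l:reflect}, since $t$ inverts the unit of $t\dashv e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cof}]
\emph{The initial object.} The map $\ast=\Phi(0)\to\Phi(X)$ selects an object $\emptyset$. The $2$-morphism $0\To\id_X$ gives a transformation from the constant functor at $\emptyset$ to the identity, which is invertible at $\emptyset$. So $\emptyset$ is initial. As $Nu_0a=\id_a$ and $Nu_1a=(\emptyset\to a)$, equivalences and maps out of $\emptyset$ are cofibrations.

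\emph{Cobase change.} Let $z\in\Phi(X_{[1]})$ and let $\rho_0z\to a'$ be any morphism. Since $\Phi$ preserves $L(\rho_0)$, these data form an object $w$ of $\Phi(L(\rho_0))$. Let $\pi\dashv\delta$ and put $z'=\pi w$. By Lemma~\ref{l:pushout}, the unit at $w$ consists of a map $z\to z'$ and an equivalence $a'\simeq\rho_0z'$ under $\rho_0z$. The adjunction says that for every $y$
\[\Map(z',y)\simeq\Map(z,y)\times_{\Map(\rho_0z,\rho_0y)}\Map(\rho_0z',\rho_0y).\]
Take $y=u_0x$. The adjunction $\rho_1\dashv u_0$ identifies $\Map(-,u_0x)$ with $\Map(\rho_1(-),x)$. As $\nu u_0$ is the identity, applying $\rho_0$ then corresponds to composing with $\nu$. We get
\[\Map(\rho_1z',x)\simeq\Map(\rho_1z,x)\times_{\Map(\rho_0z,x)}\Map(a',x).\]
So the square $Nz\to Nz'$ is a pushout. Cobase changes of cofibrations therefore exist and are cofibrations.

\emph{Exactness.} A natural transformation $\Phi\to\Phi'$ commutes with $\emptyset$, with $N$, and with the unit of $\pi\dashv\delta$. Its components therefore preserve $\emptyset$, cofibrations, and the pushouts just constructed. A functor $\Phi(g)$ is itself the component at $g$ of a transformation $\Phi\,\mathrm{ev}_0\to\Phi\,\mathrm{ev}_1$ between functors on $\Fun([1],\C)$. The latter is again positive and inner stable, so $\Phi(g)$ has the same properties.

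\emph{Full faithfulness.} In $\Hom(X_{[1]},X_{[1]})=\Hom(X,X_{[1]})^{[1]}$ consider the square
\[
\begin{tikzcd}
(0\To u_1)\ar[r]\ar[d]&(u_1\To u_1)\ar[d]\\
(0\To u_0)\ar[r]&(u_1\To u_0),
\end{tikzcd}
\qquad\text{that is,}\qquad
\begin{tikzcd}
u_1\rho_0\ar[r,"u_1\nu"]\ar[d]&u_1\rho_1\ar[d]\\
u_0\rho_0\ar[r]&\id.
\end{tikzcd}
\]
It is a componentwise pushout. Its top edge is a canonical cofibration for the functor $\Hom(X_{[1]},-)$. By the previous step, this pushout is preserved by the transformation $\Hom(X_{[1]},-)\to\Phi$ defined by any $z\in\Phi(X_{[1]})$. Writing $Nz=(a\to b)$, we find
\[z\simeq u_0a\amalg_{u_1a}u_1b.\]
This is a pushout along a cofibration, so it is preserved by $\rho_0$ and $\rho_1$, and hence by $N$. It remains to see that $\Map(u_ka,y)\to\Map(Nu_ka,Ny)$ is an equivalence for $k=0,1$. This holds because evaluation at $k$ identifies the target with $\Map(a,\rho_ky)$, and $u_k\dashv\rho_k$ has invertible unit.

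\emph{Composition.} Let $Nz=(a\to b)$ and let $b\to b'$ be a cofibration. Then $u_1b\to u_1b'$ is a cofibration in $\Phi(X_{[1]})$. Let $z'$ be its pushout along the counit $u_1b\to z$. Since $N$ preserves this pushout, $Nz'$ is the composite $a\to b'$.
\end{proof}

\begin{rem}
The proposition applies to representable functors. Each $\Hom(T,X)$ is thus an $\infty$-category with cofibrations, and composition is exact in each variable. The map $X_{[1]}\to X^{[1]}$ is an equivalence for all $X$ if and only if every $2$-morphism is a cofibration. In that case the mapping $\infty$-categories have finite colimits and composition preserves them, which is the finitary form of the hypothesis in~\cite{CDW}.
\end{rem}

\subsection{The lifting theorem}\label{s:lift}

\begin{thm}\label{t:positive}
For a positive inner stable $\infty$-bicategory $\C$, the forgetful functor $\Fune(\C,\W)\to\Funl(\C,\Catoo)$ is an equivalence. Its inverse equips a functor with the canonical cofibrations.
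\end{thm}

\begin{proof}
The functor $\W\to\Catoo$ is fully faithful on mapping $\infty$-categories. By Proposition~\ref{p:cof}, the canonical cofibrations therefore lift any $\Phi\in\Funl(\C,\Catoo)$ to a functor $\C\to\W$. We show that this lift is inner exact.

Let $X=\ilim_IX_i$. By inner stability $X_{[1]}\simeq\ilim_I(X_i)_{[1]}$. So the functor $N$ for $X$ is the inner limit of the fully faithful functors $N$ for the $X_i$. Thus the cofibrations of $\Phi(X)$ are the componentwise ones, and the lift preserves finite inner limits.

Let $(u_j\colon X_j\to Z)$ be a finite inner colimit cone. Its image in $\W$ is standard. By Proposition~\ref{p:W-colim} we must show that the cofibrations of $\Phi(Z)$ are cellular. Each of them is the image of $\nu_Z$ under a transformation with exact components. So it suffices to show that $\nu_Z$ is cellular in $\Hom(Z_{[1]},Z)$. For this we use the restriction maps
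\[\Hom(Z_{[1]},-)\to\Hom((X_k)_{[1]},-),\qquad k\in J.\]
Colimits commute with each other, so these maps exhibit the source as an inner limit of the targets. They therefore jointly detect equivalences. They also jointly detect cofibrations, again because $N$ is fully faithful. They send $\nu_Z$ to the maps $u_k\nu_{X_k}$, which are cells. Hence $\nu_Z$ is cellular by Corollary~\ref{c:local}.

Conversely, let $\Psi\colon\C\to\W$ be inner exact. Then $\Psi(X_{[1]})\simeq\Psi(X)_{[1]}$, compatibly with $\nu$. By Example~\ref{ex:S} the cofibrations of $\Psi(X)$ are the canonical ones. So by Proposition~\ref{p:cof}, every transformation between the underlying functors of two inner exact functors has exact components. This proves full faithfulness.
\end{proof}

\section{The structure of inner stable $\infty$-bicategories}\label{s:structure}

We now drop the positivity assumption. In \S\ref{s:splitting} we show that $\C^+$ is a retract of $\C$ and that $\Omega$ is invertible. In \S\ref{s:fibres} we use this to express cones in $\C$ through cones in $\C^+$ and ordinary colimits in stable $\infty$-categories.

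\subsection{The retraction onto positive objects}\label{s:splitting}

Consider the following conditions on an $\infty$-bicategory $\C$ with finite inner limits and a zero object.
\begin{enumerate}
\item[(S1)] There is a natural map $r\colon X\to X^+$, with $ri\simeq\id$, which exhibits $(-)^+$ as left adjoint to the inclusion $\C^+\subseteq\C$.
\item[(S2)] Each $r\colon X\to X^+$ is a left fibration.
\item[(S3)] The functor $\Omega\colon\C\to\C$ is an equivalence.
\item[(S4)] For every $X$ and every right adjoint $B\to X^+$ in $\C^+$, the pullback $B\times_{X^+}X$ exists.
\end{enumerate}
Under (S1) the inclusion of $\C^+$ and the functor $(-)^+$ are adjoint on both sides. Both of them then preserve all limits and colimits.

\begin{prop}\label{p:structure}
An inner stable $\infty$-bicategory satisfies \textup{(S1)}, \textup{(S2)} and \textup{(S3)}. If it is idempotent complete then it also satisfies \textup{(S4)}.
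\end{prop}

Before the proof we record some consequences of the first two conditions.

\begin{lemma}\label{l:adjoints}
Suppose that $\C$ satisfies \textup{(S1)} and \textup{(S2)}.
\begin{enumerate}
\item The functor $\Hom(X,W)\to\Hom(X^+,W^+)$ is a left fibration.
\item If $Y\to X$ is a right adjoint then $Y\simeq Y^+\times_{X^+}X$.
\item If $\lambda\colon X\to Y$ is a left adjoint then
\[\Hom(Y,W)\simeq\Hom(Y^+,W^+)\times_{\Hom(X^+,W^+)}\Hom(X,W).\]
\item Let $\rho\colon B\to X^+$ be a right adjoint in $\C^+$. If $B\times_{X^+}X$ exists, then its projection to $X$ is a right adjoint. It does exist if $\rho$ is a reflective inclusion and $\C$ is idempotent complete.
\end{enumerate}
\end{lemma}

\begin{proof}
By (S1), the functor in (1) is identified with $r_*\colon\Hom(X,W)\to\Hom(X,W^+)$. For (2) and (3), apply Lemma~\ref{l:leftfib} to the adjunctions induced on the left fibrations $\Hom(T,-)\to\Hom(T,(-)^+)$ and $\Hom(-,W)\to\Hom((-)^+,W^+)$.

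For (4), put $R(T)=\Hom(T,B)\times_{\Hom(T,X^+)}\Hom(T,X)$. By Lemma~\ref{l:leftfib} the functor $R(T)\to\Hom(T,X)$ has a left adjoint. The description of its unit shows that it commutes with precomposition. This gives the first claim. If $\rho$ is a reflective inclusion then $R$ is a full subfunctor of $\Hom(-,X)$. The reflection of $\id_X$ defines a transformation $\Hom(-,X)\to R$, and the unit shows that it is a retraction. So $R$ is representable when idempotents split.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:structure}]
\emph{Condition \textup{(S1)}.} Apply~\eqref{e:KL} to the square with $X$ in the upper right corner and $0$ elsewhere. We get an equivalence $Q(X^+)\to(QX)^+$. As $X^+$ and $QX$ are positive, this map is identified with $\eta i\colon X^+\to QX$. Put $r=(\eta i)^{-1}\eta$.

\emph{Condition \textup{(S2)}.} Let $w\colon L(\id_X)\to L(r)$ be the canonical map. Let $s$ and $s'$ be the first projections of $L(\id_X)$ and $L(r)$, so that $s'w=s$. For $h\colon X\to Y$, apply~\eqref{e:KL} to the square with rows $h$ and $X\to0$ and with left column $\id_X$. This gives an equivalence
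\[K\bigl(\pr_0\colon L(h)\to X\bigr)\simeq L\bigl(K(\id_X)\to QY\bigr),\]
natural in $h$. Since $Q(r)$ is an equivalence, $w$ induces an equivalence $K(s)\to K(s')$. Map into $T$, and take fibres of $u_1^*$ over a map $v\colon X\to T$. We find that
\begin{equation}\label{e:w}
w^*\colon\Hom(L(r),T)_{vs'/}\to\Hom(L(\id_X),T)_{vs/}
\end{equation}
is an equivalence.

By Example~\ref{ex:adjoints}(1) we have $e\dashv s$ and $we\dashv s'$, with the same unit. The counits $\gamma\colon es\To\id$ and $\gamma'\colon wes'\To\id$ therefore satisfy $w\gamma\simeq\gamma'w$. Take $v=e$ in~\eqref{e:w}. We obtain $U\colon L(r)\to L(\id_X)$ and $\beta\colon es'\To U$ with $(Uw,\beta w)\simeq(\id,\gamma)$. Now take $v=we$. The objects $(wU,w\beta)$ and $(\id,\gamma')$ have equivalent images under~\eqref{e:w}, so $wU\simeq\id$. Hence $w$ is an equivalence.

\emph{Condition \textup{(S3)}.} Applying~\eqref{e:GF} to the square used for (S1) gives $\Sigma\Omega X\simeq\Omega\Sigma X$. We will show that also $X\simeq\Omega\Sigma X$. This suffices: applied to the object $\id_\C$ of the inner stable $\infty$-bicategory $\Fun(\C,\C)$, these equivalences show that $\Sigma$ is inverse to $\Omega$.

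Apply~\eqref{e:GF} to the square~\eqref{e:square}. We obtain two descriptions of one object,
\[Z=G\bigl(\pr_0\colon F(\id_X)\to X\bigr)\simeq F\bigl(q\colon G(\id_X)\to\Sigma X\bigr).\]
The functor $(-)^+$ turns this equivalence into the equivalence $c\colon K(s)\simeq L(\rho_0)$ of \S\ref{s:universal} for the object $X^+$. Consider the reflective inclusion $d=\delta u_0\colon X^+\to Z^+$. Let $R(T)\subseteq\Hom(T,Z)$ be the full subcategory of those $z$ for which $rz$ factors through $d$. We claim that $R$ is represented both by $X$ and by $\Omega\Sigma X$.

For the first claim, let $\psi\colon X^+\to F(\id_X)$ send $(0\To b)$ to $(b=b\Leftarrow0)$. It is a reflective inclusion, whose left adjoint sends $(a\To b\Leftarrow0)$ to $(0\To b)$. We have $\pr_0\psi=i$. By Lemma~\ref{l:reflect} it induces a reflective inclusion $K(i)=G(i)\to Z$. Next, $i^*\colon\Hom(X,T)\to\Hom(X^+,T)$ is a left fibration by Lemma~\ref{l:adjoints}(1). This says precisely that $K(i)\to K(\id_X)$ is an equivalence. So the composite
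\[X\xrightarrow{\ u_0\ }K(\id_X)\simeq K(i)\to Z\]
is a right adjoint. By Lemma~\ref{l:pushout} its image under $(-)^+$ is $d$. Lemma~\ref{l:adjoints}(2) now shows that $X$ represents $R$.

For the second claim, let $m\colon QX\to G(\id_X)$ corepresent the functor
\[(g_1\To g_0\Leftarrow0)\mapsto(0\To g_0).\]
This functor has a fully faithful right adjoint, as above, so $m$ is a reflective inclusion. Its image under $(-)^+$ is $u_0$. By Lemma~\ref{l:adjoints}(2), a map $g\colon T\to G(\id_X)$ factors through $m$ if and only if $rg$ factors through $u_0$. The left fibration $r_*$ is conservative. Hence an object $(g,y,\ qg\To y\Leftarrow0)$ of $\Hom(T,F(q))$ lies in $R(T)$ if and only if $g$ factors through $m$ and $qg\To y$ is invertible. In other words,
\[R(T)\simeq\Hom(T,QX)\times_{\Hom(T,\Sigma X)}\Hom(T,\Sigma X)_{0/}.\]
The map $qm$ has positive source, and $(qm)^+=\rho_0u_0$ is an equivalence. So $qm$ is identified with $i\colon(\Sigma X)^+\to\Sigma X$. The right-hand side is therefore $\Hom(T,\Omega\Sigma X)$.

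\emph{Condition \textup{(S4)}.} Let $\rho\colon B\to X^+$ be a right adjoint in $\C^+$ and put $Y=K(i\rho)$, so that $Y^+=K(\rho)$. By Example~\ref{ex:adjoints}(1) the map $(i\rho,\id,\id)\colon Y\to X$ is a right adjoint. Hence $Y\simeq Y^+\times_{X^+}X$. By Example~\ref{ex:adjoints}(3) the leg $B\to Y^+$ is a reflective inclusion, and its composite with $Y^+\to X^+$ is $\rho$. If $\C$ is idempotent complete, then $B\times_{Y^+}Y$ exists by Lemma~\ref{l:adjoints}(4). It is the required pullback.
\end{proof}

\subsection{The stable fibres}\label{s:fibres}

Let $\C$ satisfy (S1)--(S4). For $B\in\C^+$ let $\C_B$ be the fibre of $(-)^+\colon\C\to\C^+$ over $B$. It is an $\infty$-category by Lemma~\ref{l:adjoints}(1). Let $\D$ also satisfy (S1)--(S4), and let $\Psi\colon\C\to\D$ preserve finite inner limits. Then $\Psi$ commutes with $(-)^+$, and so it induces functors $\C_B\to\D_{\Psi B}$.

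\begin{prop}\label{p:fibres}
The $\infty$-category $\C_B$ is stable, and $\C_B\to\D_{\Psi B}$ preserves finite limits and colimits.
\end{prop}

\begin{proof}
By (S1), the object $B$ is a zero object of $\C_B$. Consider a cospan in $\C_B$ and let $\Lambda$ be its inner limit in $\C$. Then $\Lambda^+$ is the inner limit of the constant cospan at $B$. The diagonal $B\to\Lambda^+$ is a reflective inclusion, whose left adjoint is the projection to the middle vertex. By (S4) we may form $P=B\times_{\Lambda^+}\Lambda$. As $r_*$ is conservative, $P$ classifies the maps to $\Lambda$ whose two structure $2$-morphisms are invertible. Thus $P$ is the pullback of the cospan in $\C$. Since $P^+\simeq B$, it is also the pullback in $\C_B$.

By Lemma~\ref{l:adjoints}(4) the map $P\to\Lambda$ is a right adjoint. Hence $\Psi P\to\Psi\Lambda$ is a right adjoint lying over the diagonal. By Lemma~\ref{l:adjoints}(2) in $\D$, the functor $\Psi$ preserves the pullback.

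The loop functor of $\C_B$ is $W\mapsto W^+\times_WW^+=\Omega W$. By (S3), $\Omega$ is an equivalence, and it lies over the identity of $\C^+$. So it restricts to an equivalence of $\C_B$. A pointed $\infty$-category with finite limits and invertible loop functor is stable~\cite[Corollary 1.4.2.27]{HA}. Finally, a left exact functor between stable $\infty$-categories preserves finite colimits.
\end{proof}

\begin{prop}\label{p:lifts}
Let $X\colon J\to\C$ be indexed by a finite poset, and let $v$ be an inner colimit cone on $X^+$ in $\C^+$, with vertex $B$. There is a diagram $Y\colon J\to\C_B$ such that, naturally in $W\in\C_B$,
\[\{\text{cones on $X$ with vertex $W$ lying over $v$}\}\simeq\Map_{\C_B}(\colim Y,W).\]
If $\Psi v$ is an inner colimit cone, then the corresponding diagram for $\Psi X$ and $\Psi v$ is $\Psi Y$, compatibly with these equivalences.
\end{prop}

\begin{proof}
The left fibrations $\Hom(X_j,W)\to\Hom(X_j^+,B)$ are natural in $(j,W)\in J^\op\times\C_B$. Unstraighten over $J^\op\times\C_B$ and pull back along the section defined by $v$. The result is a left fibration over $J^\op\times\C_B$. It is classified by a functor $H$, where $H(j,W)$ is the space of maps $X_j\to W$ over $v_j$. The space of cones over $v$ is its space of sections over $J^\op\times\{W\}$, which is $\lim_{j\in J^\op}H(j,W)$.

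By Lemma~\ref{l:standard}, $v_j$ has a right adjoint $B\to X_j^+$. Put $Y_j=B\times_{X_j^+}X_j$. By Lemma~\ref{l:adjoints}(4), the projection $Y_j\to X_j$ has a left adjoint $\lambda_j$, which lies over $v_j$. By Lemma~\ref{l:adjoints}(3), the element $\lambda_j\in H(j,Y_j)$ corepresents $H(j,-)$. The Yoneda lemma assembles the $Y_j$ into a diagram $Y$ with $H(j,W)\simeq\Map(Y_j,W)$. This proves the first claim.

Let $H'$ and $Y'$ be constructed in the same way from $\Psi X$ and $\Psi v$. The functor $\Psi$ induces a natural map $H(j,W)\to H'(j,\Psi W)$, that is, a map $Y'\to\Psi Y$. It sends $\lambda_j$ to $\Psi\lambda_j$. The latter is again a left adjoint, and so it corepresents $H'(j,-)$. Hence $Y'\to\Psi Y$ is an equivalence.
\end{proof}

\section{The stabilization of $\Catoo$}\label{s:stab}

We construct $\V$ and prove that it is inner stable in \S\ref{s:V}. Its universal property is established in \S\ref{s:univ}, and \S\ref{s:exact} is devoted to exact $\infty$-categories.

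\subsection{Spectra over $\infty$-categories with cofibrations}\label{s:V}

\begin{const}
Let $\V_0$ be the full sub-bicategory of $\Fun([2],\Catoo)\times_{\Catoo}\W$ spanned by the diagrams
\[A'\xrightarrow{\ \sigma\ }E\xrightarrow{\ p\ }A,\qquad A\in\W,\]
in which $p$ is a left fibration and $p\sigma$ is an equivalence. By straightening, its objects are pairs $(A,M)$ with $M$ a functor from $A$ to pointed spaces. The projection
\begin{equation}\label{e:hom}
\Hom((A,M),(B,N))\to\Ex(A,B)
\end{equation}
is a left fibration, whose fibre over $f$ is $\Map(M,Nf)$.

The $\infty$-bicategory $\V_0$ has a zero object, and it has finite inner limits, computed termwise. The functor $\Omega$ sends $(A,M)$ to $(A,\Omega M)$, because $E_{\sigma\emptyset/}\simeq A$. We define
\[\V=\lim\bigl(\cdots\xrightarrow{\ \Omega\ }\V_0\xrightarrow{\ \Omega\ }\V_0\bigr).\]
Its objects are the pairs $(A,M)$ with $A\in\W$ and $M\colon A\to\Sp$. The description~\eqref{e:hom} of the mapping $\infty$-categories remains valid. Since $\Omega$ preserves finite inner limits, $\V$ has them and they are computed levelwise. The functor $\Omega^\infty\colon\V\to\Catoo$ is the projection to the last copy of $\V_0$ followed by the passage to $E$. It preserves finite inner limits.
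\end{const}

\begin{lemma}\label{l:V}
The $\infty$-bicategories $\V$ and $\Fun(I,\V)$ satisfy \textup{(S1)--(S4)}, and $\V^+\simeq\W$.
\end{lemma}

\begin{proof}
By~\eqref{e:hom}, the pairs $(A,0)$ span a copy of $\W$ whose inclusion is adjoint on both sides to the projection. The same formula shows that $(A,M)^+=(A,0)$ and that $(A,M)\to(A,0)$ is a left fibration. This gives (S1) and (S2). The functor $\Omega$ lies over the identity of $\W$. On the $\infty$-categories $\Fun(A,\Sp)$, and on the fibres of~\eqref{e:hom}, it acts as the loop functor of spectra. This gives (S3). The pullback of $(B,N)$ along any $f\colon A\to B$ is $(A,Nf)$, which gives (S4). All these properties, including the existence of pullbacks along arbitrary maps of positive objects, pass to $\Fun(I,\V)$.
\end{proof}

\begin{prop}\label{p:exactness}
The $\infty$-bicategory $\V$ has finite inner colimits. Let $\C$ satisfy \textup{(S1)--(S4)} and have finite inner colimits. If $\Psi\colon\C\to\V$ preserves finite inner limits and its restriction $\C^+\to\W$ is inner exact, then $\Psi$ is inner exact.
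\end{prop}

\begin{proof}
We use the notation of Proposition~\ref{p:lifts}. Let $u$ be a cone on $X$ lying over $v$, with vertex $Z\in\C_B$. For each $W$ it induces a map of left fibrations
\[
\begin{tikzcd}
\Hom(Z,W)\ar[r]\ar[d]&\ilim_{J^\op}\Hom(X_j,W)\ar[d]\\
\Hom(B,W^+)\ar[r,"\simeq"]&\ilim_{J^\op}\Hom(X_j^+,W^+).
\end{tikzcd}
\]
For $W\in\C_B$, the map on fibres over $\id_B$ is composition with $\colim Y\to Z$. So if $u$ is an inner colimit cone, then $\colim Y\simeq Z$.

In $\V$ the converse holds. Indeed, the map on fibres over any $g\colon B\to W^+$ is the map on fibres over $\id_B$ for the object $B\times_{W^+}W$. Together with Proposition~\ref{p:W-colim}, this shows that $\V$ has finite inner colimits.

Now let $u$ be a finite inner colimit cone in $\C$ and put $v=u^+$. Then $v$ and $\Psi v$ are inner colimit cones, and $\colim Y\simeq Z$. By Proposition~\ref{p:fibres} we get $\colim\Psi Y\simeq\Psi Z$. By Proposition~\ref{p:lifts} and the previous paragraph, $\Psi u$ is an inner colimit cone.
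\end{proof}

\begin{cor}\label{c:V-stable}
The $\infty$-bicategory $\V$ is inner stable.
\end{cor}

\begin{proof}
Apply Proposition~\ref{p:exactness} to $\ilim_I\colon\Fun(I,\V)\to\V$. Its hypotheses hold by Lemma~\ref{l:V} and Corollary~\ref{c:W-stable}.
\end{proof}

\subsection{The universal property}\label{s:univ}

\begin{thm}\label{t:main}
For every inner stable $\infty$-bicategory $\C$, composition with $\Omega^\infty$ is an equivalence $\Fune(\C,\V)\to\Funl(\C,\Catoo)$.
\end{thm}

\begin{proof}
Call a functor from $\C$ to $\V$ or to $\V_0$ \emph{good} if it preserves finite inner limits and the induced functor $\C^+\to\W$ is inner exact. We proceed in three steps.

\emph{Good functors to $\V$ and to $\V_0$ agree.} The $\infty$-bicategory $\Funl(\C,\V)$ is the limit of the tower of copies of $\Funl(\C,\V_0)$ with transition maps $\Psi\mapsto\Omega\Psi$. There is a natural equivalence $\Omega\Psi\simeq\Psi\Omega$, and $\Omega$ is invertible on $\C$ by Proposition~\ref{p:structure}. So all the transition maps are equivalences.

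\emph{Good functors to $\V_0$ correspond to objects of $\Funl(\C,\Catoo)$.} Given $\Phi$ in the latter, consider
\[X\mapsto\bigl(\Phi(X^+)\xrightarrow{\ i\ }\Phi(X)\xrightarrow{\ r\ }\Phi(X^+)\bigr),\]
with the canonical cofibrations on $\Phi(X^+)$. By (S1), (S2) and Theorem~\ref{t:positive}, this is a good functor to $\V_0$ which lifts $\Phi$. This proves essential surjectivity.

For full faithfulness, let $\Psi_k=(A'_k\to E_k\to A_k)$ be good functors, for $k=1,2$. They commute with $(-)^+$. Hence $A'_k$ and $A_k$ factor through $(-)^+$, and the maps $A'_k\to E_k\to A_k$ are equivalences on $\C^+$. By Theorem~\ref{t:positive}, all transformations $A_1\to A_2$ of $\Catoo$-valued functors have exact components. Therefore
\[\Nat(\Psi_1,\Psi_2)\simeq\Nat(A'_1,A'_2)\times_{\Nat(A'_1,E_2)}\Nat(E_1,E_2)\times_{\Nat(E_1,A_2)}\Nat(A_1,A_2).\]
By (S1), precomposition with $(-)^+$ is adjoint on both sides to restriction to $\C^+$. So transformations out of $A'_1$, and transformations into $A_2$, can be computed after restriction to $\C^+$. It follows that
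\[\Nat(A'_1,A'_2)\to\Nat(A'_1,E_2)\qquad\text{and}\qquad\Nat(A_1,A_2)\to\Nat(E_1,A_2)\]
are equivalences. Thus $\Nat(\Psi_1,\Psi_2)\simeq\Nat(E_1,E_2)$.

\emph{A functor to $\V$ is good if and only if it is inner exact.} Inner exact functors are good, since $\C^+\to\C$ and $\V\to\W$ preserve colimits. If $\C$ is idempotent complete, the converse follows from Propositions~\ref{p:structure} and~\ref{p:exactness}.

In general, let $\C'$ be the idempotent completion of $\C$. For a finite poset $J$ and a small $\infty$-category $D$ one has $\mathrm{Ind}\Fun(J,D)\simeq\Fun(J,\mathrm{Ind}\,D)$, and pointwise compact diagrams are compact~\cite[Propositions 5.3.5.15 and 5.3.4.13]{HTT}. Take for $D$ the underlying $\infty$-category of $\C$. We see that every diagram $J\to\C'$ is a retract of a diagram in $\C$. Consequently $\C'$ is inner stable, the inclusion $\C\to\C'$ is inner exact, and the extension to $\C'$ of any $\Phi\in\Funl(\C,\Catoo)$ preserves finite inner limits. The good lift of this extension is inner exact. By the first two steps, its restriction to $\C$ is the unique good lift of $\Phi$.
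\end{proof}

\begin{example}
If $\C$ is a stable $\infty$-category, then $\Funl(\C,\Catoo)$ consists of the left exact functors to spaces. Theorem~\ref{t:main} then recovers their lifts to spectra. For general $\C$, apply the theorem to $\Hom(X,-)$. We find that $\Hom(X,Y)_{0/}$ is an $\infty$-category with cofibrations, and that $\Hom(X,Y)$ is the left fibration over it associated to a canonical functor to spectra.
\end{example}

\begin{cor}\label{c:embedding}
A small $\infty$-bicategory $\C$ is inner stable if and only if, for some small $\B$, it is equivalent to a full sub-bicategory of $\Fun(\B,\V)$ closed under finite inner limits and colimits. One may take $\B=\C^\op$.
\end{cor}

\begin{proof}
Sufficiency follows from Corollary~\ref{c:V-stable}. If $\C$ is inner stable then so is $\C^\op$, and the Yoneda embedding gives a fully faithful functor
\[\C\to\Funl(\C^\op,\Catoo)\simeq\Fune(\C^\op,\V)\subseteq\Fun(\C^\op,\V).\]
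The first arrow preserves finite inner limits. It preserves finite inner colimits by the Yoneda lemma, since each object of its target sends them to limits. As $\V$ is inner stable, $\Fune(\C^\op,\V)$ is closed under pointwise finite inner limits and colimits.
\end{proof}

\subsection{Exact $\infty$-categories}\label{s:exact}

An \emph{exact $\infty$-category}~\cite{Bar15} is an additive $\infty$-category with cofibrations and, dually, with fibrations, subject to the following compatibility. The cofibre map of each cofibration is a fibration, the fibre map of each fibration is a cofibration, and the squares defining these maps are bicartesian. By pasting of squares, this is equivalent to the axiom on ambigressive squares in~\cite{Bar15}.

We use two known facts. A functor between exact $\infty$-categories is exact for the cofibrations if and only if it is exact for the fibrations~\cite[\S4]{Bar15}. So they span a full sub-bicategory $\Exact\subseteq\W$, and passing to opposites gives $\Exact\simeq\Exact^\co$. Next, an extension-closed full subcategory of a stable $\infty$-category is exact, the cofibrations being the maps whose cofibre lies in the subcategory. By Klemenc~\cite[Theorem 1]{Kle}, every exact $\infty$-category arises in this way from a functorial stable hull.

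\begin{thm}\label{t:exact}
The $\infty$-bicategory $\Exact$ is inner and outer stable and has additive mapping $\infty$-categories. Let $\C$ be any $\infty$-bicategory with these properties. Then the forgetful functor induces an equivalence between
\begin{enumerate}
\item functors $\C\to\Exact$ preserving finite inner and outer limits and colimits, and
\item functors $\C\to\Catoo$ preserving finite inner and outer limits.
\end{enumerate}
\end{thm}

\begin{proof}
Exact functors are closed under direct sums, so the mapping $\infty$-categories of $\Exact$ are additive. A finite inner limit of exact $\infty$-categories is exact for the componentwise structure. We claim that $\Exact$ is also closed under finite inner colimits in $\W$.

Given $A\colon J\to\Exact$, let $D_j$ be the Ind-completion of the stable hull of $A_j$. Let $(u_j\colon D_j\to\E)$ be the inner colimit in $\PrL$. It is stable, being an $\infty$-category of sections. Let $B\subseteq\E$ be the closure under extensions of $0$ and the objects $u_ja$ with $a\in A_j$. Then $B$ is exact. By Lemma~\ref{l:standard} the functor $\rho_k$ maps $B$ into $A_k$, so $(u_j\colon A_j\to B)$ is a standard cone in $\W$.

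Filtering the cofibre writes any cofibration of $B$ as a finite composite of maps $x\to x'$ in $B$ with cofibre of the form $u_ja$. For such a map, $\rho_jx\to\rho_jx'$ is a cofibration with cofibre $a$. The counit square from $u_j\rho_jx\to u_j\rho_jx'$ to $x\to x'$ induces an equivalence on cofibres, so it is a pushout. Thus $x\to x'$ is a cell. By Proposition~\ref{p:W-colim}, $B$ is the inner colimit. Hence $\Exact$ is inner stable. By duality it is outer stable, and the forgetful functor preserves finite outer limits.

Now let $\Phi$ be as in (2). Additivity provides $2$-morphisms $0\To\id_X\To0$, so $\C$ and $\C^\co$ are both positive. Theorem~\ref{t:positive} and its dual equip $\Phi(X)$ with cofibrations and fibrations. Natural transformations between such functors are exact for both structures.

In particular, $\Phi(X)$ has finite coproducts and finite products, and every transformation $\Hom(T,-)\to\Phi$ preserves them. Any two objects of $\Phi(X)$ are the images of the two projections in $\Hom(X\times X,X)$ under such a transformation. Since the latter $\infty$-category is additive, $\Phi(X)$ has a zero object, biproducts and invertible shear maps. So it is additive.

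The object $X_{[1]}$ is the same for $\C$ and for $\C^\co$. Let $\kappa\colon X_{[1]}\to X$ correspond to the arrow $(\id\To0)$. The cofibrations of $\Phi(X)$ are the maps $\rho_0z\to\rho_1z$, and its fibrations are the maps $\rho_1z\to\kappa z$, for $z\in\Phi(X_{[1]})$. The square
\[
\begin{tikzcd}
\rho_0\ar[r]\ar[d]&\rho_1\ar[d]\\
0\ar[r]&\kappa
\end{tikzcd}
\]
is componentwise bicartesian in $\Hom(X_{[1]},X)=\Hom(X,X)^{[1]}$. It is a pushout along a cofibration and a pullback along a fibration. Its value at each $z$ is therefore bicartesian. This proves that $\Phi(X)$ is exact.

The resulting functor $\C\to\Exact$ preserves finite inner limits and colimits by Theorem~\ref{t:positive}, and the outer ones by its dual. Full faithfulness also follows from Theorem~\ref{t:positive}, because $\Exact$ is full in $\W$.
\end{proof}

\end{document}
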